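\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the $L^2$-critical ZK equation in 3D]{A short proof of local well-posedness for the $L^2$-critical Zakharov--Kuznetsov equation in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zakharov--Kuznetsov equation, local well-posedness, finite differences}
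\subjclass[2020]{35Q53}

\begin{abstract}
We give a short proof of the theorem of Linares and Ramos that the $L^2$-critical generalized Zakharov--Kuznetsov equation is locally well-posed in $H^s(\R^3)$, $s\in(3/4,1)$, with a locally Lipschitz flow. The iteration uses two Lebesgue norms, and the nonlinear estimate is a pointwise bound followed by H\"older's inequality. We prove all the linear estimates; the only dispersive result quoted is Strichartz's inequality for the Schr\"odinger equation in the plane. The argument also gives Lipschitz dependence on the data in $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\partial_t u+\partial_x\Delta u+\partial_x(u^{7/3})=0, & (x,y)\in\R\times\R^2,\ t\in[0,T],\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
where $\Delta=\partial_x^2+\Delta_y$ and $u^{7/3}=|u|^{4/3}u$. Among the generalized Zakharov--Kuznetsov equations
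\begin{equation}\label{gzk}
\partial_t u+\partial_x\Delta u+\partial_x(u^{k+1})=0
\end{equation}
on $\R^3$, whose scaling index is $\frac32-\frac2k$, this is the one which is critical in $L^2$. The case $k=1$ is the model of Zakharov and Kuznetsov \cite{ZK} for ion-acoustic waves in a magnetized plasma.

For $k=1$, local well-posedness in $H^s(\R^3)$ was proved by Linares and Saut \cite{LS} for $s>9/8$, by Ribaud and Vento \cite{RV} for $s>1$, and by Herr and Kinoshita \cite{HK} for $s>-1/2$. Gr\"unrock \cite{G} treated $k=2$ for $s>1/2$. These works rely on the nonlinearity being a polynomial. The local theory for \eqref{ivp} is due to Linares and Ramos \cite{LR}; see \cite{KRS} for a recent numerical study of its dynamics.

Our purpose is to give a simpler proof of the main theorem of \cite{LR}.

\begin{theorem}[{\cite[Theorem 1.1]{LR}}]\label{main}
Let $s\in(3/4,1)$. There are Banach spaces $X^s_T$, defined in \eqref{X} below, with the following property. For every $R>0$ there is $T=T(s,R)>0$ such that, whenever $\|u_0\|_{H^s}\le R$, the IVP \eqref{ivp} has exactly one solution
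\[
u\in C([0,T]\colon H^s(\R^3))\cap X^s_T .
\]
The map $u_0\mapsto u$ is Lipschitz from this ball of $H^s(\R^3)$ into $C([0,T]\colon H^s(\R^3))\cap X^s_T$.
\end{theorem}

The proof in \cite{LR} follows four norms of each Littlewood--Paley piece of the solution (energy, smoothing, maximal and Strichartz norms), and each of them requires its own retarded estimate. The nonlinearity is expanded in a telescoping series of paraproduct type, whose high and low frequencies are then summed separately.

We keep two ideas of that proof. The nonlinearity is placed in $L^1_xL^2_{y,T}$, as in Kenig, Ponce and Vega \cite{KPV}, and the factor which carries the derivatives is placed in an unmixed Lebesgue space. The rest is shortened in three ways.

First, we measure regularity by finite differences, as Ginibre and Velo \cite{GV} and Cazenave and Weissler \cite{CW} did for Klein--Gordon and Schr\"odinger equations. Neither the solution nor the nonlinearity is then decomposed in frequency, and the nonlinear estimate reduces to H\"older's inequality
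\begin{equation}\label{holder}
\big\|f_1f_2|f_3|^{1/3}\big\|_{L^1_xL^2_{y,T}}
\le\|f_1\|_{L^3_{x,y,T}}\|f_2\|_{L^2_xL^8_{y,T}}\|f_3\|_{L^2_xL^8_{y,T}}^{1/3},
\end{equation}
valid because $\frac13+\frac12+\frac16=1$ and $\frac13+\frac18+\frac1{24}=\frac12$.

Second, we iterate only in the two norms on the right of \eqref{holder}. In both, a free wave gains a power of the length of the time interval. Thanks to this gain, one bisection argument gives the whole retarded estimate. The retarded smoothing and maximal estimates of \cite{RV} are not needed.

Third, we bound free waves in $L^2_xL^8_{y,T}$ using a Gaussian cutoff and one shift of contour. This replaces the case analysis of oscillatory integrals in \cite{RV}.

\begin{remark}
The change of auxiliary space loses nothing. Our space contains the one constructed in \cite{LR}, so uniqueness holds in a class at least as large, and the solutions are the same; see Remark \ref{compare}.
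\end{remark}

\subsection*{Organization}
Section 2 contains the definitions and the linear estimates, and Section 3 the proof of Theorem \ref{main}. In Section 4 we observe that the proof also covers the energy space.

\section{Preliminaries}

\subsection{Notation and function spaces}
We write $z=(x,y)\in\R\times\R^2$, with dual variable $\zeta=(\xi,\eta)$, and $\br{a}=1+|a|$. Constants implicit in $\lesssim$ and $\sim$ may depend on $s$ and on a small parameter $\eps$, but not on $T$. Throughout, $0<T\le1$, and $\one_I=\one_I(t)$ is the indicator function of an interval $I\subset[0,T]$. We set
\[
\|f\|_{L^p_xL^q_{y,T}}=\big\|\,\|f(x,\cdot,\cdot)\|_{L^q(\R^2\times[0,T])}\big\|_{L^p_x(\R)},
\qquad L^p_{x,y,T}=L^p_xL^p_{y,T},
\]
and write $t$ instead of $T$ when time ranges over $\R$.

For $h\in\R^3$ let $\tau_hf(z)=f(z+h)$ and $\delta_hf=\tau_hf-f$. If $E$ is a (mixed) Lebesgue space and $0<s<1$, put
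\begin{equation}\label{diff}
\|f\|_{s;E}^2=\|f\|_E^2+\int_{\R^3}\|\delta_hf\|_E^2\,\frac{\mathrm{d}h}{|h|^{3+2s}} .
\end{equation}
Since $\int|e^{ih\cdot\zeta}-1|^2|h|^{-3-2s}\dd h=c_s|\zeta|^{2s}$, Plancherel's theorem gives
\begin{equation}\label{Hs}
\|\phi\|_{s;L^2(\R^3)}\sim\|\phi\|_{H^s}.
\end{equation}
The solution will lie in the space $X^s_T$ and the nonlinearity in the space $Y^s_T$. These consist of the real functions on $\R^3\times[0,T]$ for which the respective norms
\begin{equation}\label{X}
\|u\|_{X^s_T}=\Big(\|u\|_{s;L^3_{x,y,T}}^2+\|u\|_{L^2_xL^8_{y,T}}^2\Big)^{1/2},
\qquad
\|f\|_{Y^s_T}=\|f\|_{s;L^1_xL^2_{y,T}}
\end{equation}
are finite. They are complete, by Fatou's lemma.

If $I$ runs over a finite family of disjoint intervals, then
\begin{equation}\label{orth}
\Big\|\sum_I\one_Iu_I\Big\|_{X^s_T}^2\le\sum_I\|\one_Iu_I\|_{X^s_T}^2,
\qquad
\sum_I\|\one_If\|_{Y^s_T}^2\le\|f\|_{Y^s_T}^2 .
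\end{equation}
As $\delta_h$ commutes with $\one_I$, it is enough to check this for the underlying Lebesgue norms. For $L^p_xL^q_{y,T}$ with $p,q\ge2$, the first bound is the triangle inequality in $L^{p/2}_xL^{q/2}_{y,T}$ applied to $|\sum\one_Iu_I|^2=\sum|\one_Iu_I|^2$. The second is Minkowski's inequality $\|\int a_I(x)\dd x\|_{\ell^2_I}\le\int\|a_I(x)\|_{\ell^2_I}\dd x$ with $a_I(x)=\|\one_If(x,\cdot,\cdot)\|_{L^2_{y,T}}$.

\subsection{Linear estimates}
The free group and the Duhamel operator are defined by
\[
\widehat{U(t)\phi}(\zeta)=e^{it\xi|\zeta|^2}\widehat\phi(\zeta),
\qquad
\D f(t)=\int_0^tU(t-t')\partial_xf(t')\dd t' .
\]
Both preserve real functions and commute with $\delta_h$, and $U(t)$ is unitary on every $H^s$. By the inequalities of Minkowski and Sobolev, $L^1_xL^2_{y,T}\subset L^2([0,T]\colon H^{-1})$. So for $f\in L^1_xL^2_{y,T}$ the integral converges in $H^{-2}$ and depends continuously on $f$.

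The first estimate is the dual form of Kato's smoothing effect \cite[Proposition 3.1]{RV}. We recall the usual proof \cite{KPV,RV}.

\begin{proposition}[Dual Kato smoothing]\label{kato}
For $f\in L^1_xL^2_{y,T}$,
\[
\Big\|\int_0^TU(-t)\partial_xf(t)\dd t\Big\|_{L^2}\lesssim\|f\|_{L^1_xL^2_{y,T}} .
\]
\end{proposition}

\begin{proof}
By density we may take $f\in C_c^\infty(\R^3\times(0,T))$. Let $\widetilde f(x,\eta,\tau)$ be its Fourier transform in $(y,t)$. The Fourier transform of the integral is
\[
\int_\R i\xi\,e^{-ix\xi}\,\widetilde f(x,\eta,\xi|\zeta|^2)\dd x .
\]
For fixed $\eta$, the map $\xi\mapsto\tau=\xi|\zeta|^2$ is a bijection of $\R$ with derivative $3\xi^2+|\eta|^2\ge\xi^2$. Hence the $L^2_{\xi,\eta}$ norm of the integrand is at most $\|\widetilde f(x,\cdot,\cdot)\|_{L^2_{\eta,\tau}}$. Now use Minkowski's inequality and Plancherel's theorem.
\end{proof}

The next estimate comes from Gr\"unrock's $L^4$ inequality \cite{G}. As in \cite[Proposition 2.1]{HK} and \cite{HK2}, we reduce that inequality to Strichartz's estimate \cite{S}
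\begin{equation}\label{schr}
\|e^{it\Delta_y}\psi\|_{L^4(\R^2\times\R)}\lesssim\|\psi\|_{L^2(\R^2)} .
\end{equation}

\begin{proposition}[Strichartz estimate]\label{str}
For every interval $I\subset[0,T]$,
\[
\|\one_IU(t)\phi\|_{L^3_{x,y,T}}\lesssim|I|^{1/6}\|\phi\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Let $\phi_\xi(y)$ be the Fourier transform of $\phi$ in $x$. That of $U(t)\phi$ is $e^{it\xi^3}e^{-it\xi\Delta_y}\phi_\xi$. We apply the embedding $\dot H^{1/4}(\R)\subset L^4(\R)$ in $x$, then Minkowski's inequality, and then \eqref{schr} with time rescaled by $\xi$:
\[
\|U(t)\phi\|_{L^4_{x,y,t}}
\lesssim\big\||\xi|^{1/4}e^{-it\xi\Delta_y}\phi_\xi\big\|_{L^4_{y,t}L^2_\xi}
\le\big\||\xi|^{1/4}e^{-it\xi\Delta_y}\phi_\xi\big\|_{L^2_\xi L^4_{y,t}}
\lesssim\|\phi\|_{L^2}.
\]
By unitarity,
\begin{equation}\label{L2}
\|\one_IU(t)\phi\|_{L^2_{x,y,T}}=|I|^{1/2}\|\phi\|_{L^2}.
\end{equation}
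The claim follows from $\|\cdot\|_{L^3}\le\|\cdot\|_{L^2}^{1/3}\|\cdot\|_{L^4}^{2/3}$.
\end{proof}

The condition $s>3/4$ enters only through the following proposition. The intermediate bound \eqref{maxN} is the maximal estimate of Ribaud and Vento \cite[Proposition 3.3]{RV}. Like them, we use duality and integrate explicitly in $\eta$; the Gaussian cutoff then lets us finish with Cauchy's theorem.

\begin{proposition}[Maximal-type estimate]\label{max}
For $s>3/4$ and every interval $I\subset[0,T]$,
\[
\|\one_IU(t)\phi\|_{L^2_xL^8_{y,T}}\lesssim|I|^{1/8}\|\phi\|_{H^s}.
\]
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ with $\frac34(1+3\eps)<s$. Up to a constant, the kernel of $U(t)e^{\Delta}$ is
\[
K(z,t)=\int_{\R^3}e^{iz\cdot\zeta-\lambda|\zeta|^2}\dd\zeta
=\pi\int_\R\exp\Big(ix\xi-\lambda\xi^2-\frac{|y|^2}{4\lambda}\Big)\frac{\mathrm{d}\xi}{\lambda},
\qquad\lambda=1-it\xi .
\]
For complex $\xi=a+ib$ with $|b|\le1/(4\br{t})$ we have $\lambda=1+tb-ita$, and so
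\[
\Re\lambda\ge\tfrac34,\qquad|\lambda|\gtrsim1+|ta|,\qquad
\Re(\lambda\xi^2)=(1+3tb)a^2-(1+tb)b^2\ge\tfrac14a^2-1 .
\]
In particular $|e^{-|y|^2/(4\lambda)}|\le1$, and in this strip the integrand is holomorphic and has Gaussian decay. Moving the contour to the line $b=\operatorname{sgn}(x)/(4\br{t})$, we get
\[
|K(z,t)|\lesssim e^{-|x|/(4\br{t})}\int_\R\frac{e^{-a^2/4}}{1+|ta|}\dd a
\lesssim\Big(\frac{\br{t}}{\br{x}}\Big)^{1+\eps}\br{t}^{\eps-1}
=\frac{\br{t}^{2\eps}}{\br{x}^{1+\eps}} .
\]
Here we used $e^{-r/4}\lesssim\br{r}^{-1-\eps}$ for $r\ge0$, and $(1+|ta|)^{-1}\le\min(1,|ta|^{\eps-1})$.

Let $L\ge1$ and let $g$ be a test function supported in $0\le t\le L$. The kernel bound and Young's inequality in $x$ give
\[
\Big\|\int_\R U(-t)e^{\Delta/2}g(t)\dd t\Big\|_{L^2}^2
=(2\pi)^{-3}\int_{\R^4}(K*g)\,\overline g
\lesssim L^{2\eps}\|g\|_{L^2_xL^1_{y,t}}^2 ,
\]
where $*$ is convolution in space-time. By duality, $\|U(t)e^{\Delta/2}\psi\|_{L^2_xL^\infty(\R^2\times[0,L])}\lesssim L^\eps\|\psi\|_{L^2}$. If $\widehat\psi$ is supported in the unit ball we may drop the factor $e^{\Delta/2}$, because $\|e^{-\Delta/2}\psi\|_{L^2}\lesssim\|\psi\|_{L^2}$.

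Suppose now that $\widehat\phi$ is supported in $|\zeta|\le N$, with $N\ge1$. Write $\phi(z)=\psi(Nz)$, so that $U(t)\phi(z)=(U(N^3t)\psi)(Nz)$. Taking $L=N^3$ we obtain
\begin{equation}\label{maxN}
\|U(t)\phi\|_{L^2_xL^\infty_{y,T}}\lesssim N^{-1/2+3\eps}\|\psi\|_{L^2}=N^{1+3\eps}\|\phi\|_{L^2}.
\end{equation}
Since $\|\cdot\|_{L^2_xL^8_{y,T}}\le\|\cdot\|_{L^2_{x,y,T}}^{1/4}\|\cdot\|_{L^2_xL^\infty_{y,T}}^{3/4}$, it follows from \eqref{L2} and \eqref{maxN} that
\[
\|\one_IU(t)\phi\|_{L^2_xL^8_{y,T}}\lesssim|I|^{1/8}N^{\frac34(1+3\eps)}\|\phi\|_{L^2}.
\]
A general $\phi\in H^s$ is a sum of such functions, with $N=1,2,4,\dots$ and $L^2$ norms $\lesssim N^{-s}\|\phi\|_{H^s}$. The resulting geometric series converges by the choice of $\eps$.
\end{proof}

Apply Proposition \ref{str} to $\phi$ and to $\delta_h\phi$, and recall \eqref{Hs}. Together with Proposition \ref{max} this gives, for real $\phi$ and $s\in(3/4,1)$,
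\begin{equation}\label{free}
\|\one_IU(t)\phi\|_{X^s_T}\lesssim|I|^{1/8}\|\phi\|_{H^s}.
\end{equation}
To pass from free waves to $\D f$ we decompose the triangle $\{t'<t\}$ into squares, following Christ and Kiselev \cite{CK}; see \cite{MR,BP} for mixed norms. In their argument the intervals are adapted to $f$, and the exponent $2$ in $L^2_xL^8_{y,T}$ would be an excluded endpoint. Here the factor $|I|^{1/8}$ makes ordinary bisection work.

\begin{proposition}[Retarded estimate]\label{ret}
Let $s\in(3/4,1)$ and $f\in Y^s_T$. Then $\D f\in C([0,T]\colon H^s)$, and
\[
\sup_{0\le t\le T}\|\D f(t)\|_{H^s}\lesssim\|f\|_{Y^s_T},
\qquad
\|\D f\|_{X^s_T}\lesssim T^{1/8}\|f\|_{Y^s_T}.
\]
\end{proposition}

\begin{proof}
Put $\phi_I=\int_IU(-t')\partial_xf(t')\dd t'$, so that $\D f(t)=U(t)\phi_{[0,t)}$. Proposition \ref{kato}, applied to $\one_If$ and $\one_I\delta_hf$, and \eqref{Hs} give
\begin{equation}\label{inc}
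\|\phi_I\|_{H^s}\lesssim\|\one_If\|_{Y^s_T}.
\end{equation}
By dominated convergence, the right side tends to $0$ when $I$ shrinks to a point. This proves the continuity and the first bound.

For $j\ge0$ let $\mathcal I_j$ be the partition of $[0,T)$ into $2^j$ equal half-open intervals, and let $I^-$ and $I^+$ be the left and right halves of $I$. Given $t\in[0,T)$, let $t_j$ be the left endpoint of the interval $I\in\mathcal I_j$ containing $t$. Then $t_0=0$ and $t_j\uparrow t$. The interval $[t_j,t_{j+1})$ equals $I^-$ if $t\in I^+$, and is empty otherwise. Hence, with convergence in $H^s$ for each $t$,
\[
\D f(t)=\sum_{j\ge0}u_j(t),\qquad u_j(t)=\sum_{I\in\mathcal I_j}\one_{I^+}(t)\,U(t)\phi_{I^-}.
\]
By \eqref{orth}, \eqref{free} and \eqref{inc},
\[
\|u_j\|_{X^s_T}^2\le\sum_{I\in\mathcal I_j}\|\one_{I^+}U(t)\phi_{I^-}\|_{X^s_T}^2
\lesssim(2^{-j}T)^{1/4}\sum_{I\in\mathcal I_j}\|\one_{I^-}f\|_{Y^s_T}^2
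\le(2^{-j}T)^{1/4}\|f\|_{Y^s_T}^2 .
\]
Taking square roots and summing over $j$ gives the second bound.
\end{proof}

\section{The Cauchy problem for \eqref{ivp}: the range $3/4<s<1$}

If $u\in C([0,T]\colon H^s)$, then $u^{7/3}\in C([0,T]\colon L^1)$ by Sobolev embedding. Such a $u$ therefore solves \eqref{ivp} in the sense of distributions if and only if it is a fixed point of
\[
\Gamma(u)=U(t)u_0-\D(u^{7/3}).
\]

\subsection{The nonlinear estimate}

\begin{lemma}\label{nonlin}
For $u,v\in X^s_T$,
\[
\|u^{7/3}-v^{7/3}\|_{Y^s_T}\lesssim\big(\|u\|_{X^s_T}+\|v\|_{X^s_T}\big)^{4/3}\|u-v\|_{X^s_T}.
\]
\end{lemma}

\begin{proof}
Let $w=u-v$ and $\rho=\|u\|_{X^s_T}+\|v\|_{X^s_T}$. We have
\[
u^{7/3}-v^{7/3}=wG,\qquad G=\frac73\int_0^1|\theta u+(1-\theta)v|^{4/3}\dd\theta .
\]
Fix $h$ and let $M=|u|+|v|+|\tau_hu|+|\tau_hv|$, so that $\|M\|_{L^2_xL^8_{y,T}}\le2\rho$. Clearly $G+\tau_hG\lesssim M^{4/3}$, and the mean value theorem gives $|\delta_hG|\lesssim(|\delta_hu|+|\delta_hv|)M^{1/3}$. Since $\delta_h(wG)=(\delta_hw)\,\tau_hG+w\,\delta_hG$, we obtain
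\[
|wG|\lesssim|w|\,M^{4/3},\qquad
|\delta_h(wG)|\lesssim|\delta_hw|\,M^{4/3}+(|\delta_hu|+|\delta_hv|)\,|w|\,M^{1/3}.
\]
Apply \eqref{holder} to each product, with its first factor in $L^3=L^3_{x,y,T}$:
\begin{align*}
\|wG\|_{L^1_xL^2_{y,T}}&\lesssim\rho^{4/3}\|w\|_{L^3},\\
\|\delta_h(wG)\|_{L^1_xL^2_{y,T}}&\lesssim\rho^{4/3}\|\delta_hw\|_{L^3}
+\rho^{1/3}\big(\|\delta_hu\|_{L^3}+\|\delta_hv\|_{L^3}\big)\|w\|_{L^2_xL^8_{y,T}} .
\end{align*}
Inserting these two bounds in \eqref{diff} proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{free}, Proposition \ref{ret} and Lemma \ref{nonlin}, $\Gamma$ maps $X^s_T$ into $C([0,T]\colon H^s)\cap X^s_T$. Moreover, there is $C=C(s)$ such that $\|U(t)u_0\|_{X^s_T}\le C\|u_0\|_{H^s}$ and
\begin{equation}\label{contr}
\|\Gamma(u)-\Gamma(v)\|_{X^s_T}\le CT^{1/8}\big(\|u\|_{X^s_T}+\|v\|_{X^s_T}\big)^{4/3}\|u-v\|_{X^s_T}.
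\end{equation}

\emph{Existence.} Choose $T\le1$ with $CT^{1/8}(4CR)^{4/3}\le1/2$. On the closed ball of radius $2CR$ in $X^s_T$, the map $\Gamma$ has Lipschitz constant at most $1/2$, and $\|\Gamma(0)\|_{X^s_T}\le CR$. So $\Gamma$ is a contraction of this ball into itself. Its fixed point $u=\Gamma(u)$ lies in $C([0,T]\colon H^s)$ and solves \eqref{ivp}.

\emph{Lipschitz dependence.} Let $u,v$ be the solutions just constructed from data $u_0,v_0$ of norm at most $R$. Then
\[
u-v=U(t)(u_0-v_0)-\D(u^{7/3}-v^{7/3}).
\]
The last term has $X^s_T$ norm at most $\frac12\|u-v\|_{X^s_T}$, so $\|u-v\|_{X^s_T}\le2C\|u_0-v_0\|_{H^s}$. The first bound of Proposition \ref{ret} and Lemma \ref{nonlin} then give
\[
\sup_{0\le t\le T}\|u(t)-v(t)\|_{H^s}\lesssim(1+R^{4/3})\|u_0-v_0\|_{H^s}.
\]

\emph{Uniqueness.} Let $u,v\in C([0,T]\colon H^s)\cap X^s_T$ be any two solutions with the same datum, and let $\rho$ be the sum of their $X^s_T$ norms. Choose an integer $n$ so large that $T'=T/n$ satisfies $C(T')^{1/8}\rho^{4/3}<1$. Restriction to a subinterval does not increase the norms, so \eqref{contr} on $[0,T']$ shows that $u=v$ there. Repeating the argument from the times $T',2T',\dots$ gives $u=v$ on $[0,T]$.
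\end{proof}

\begin{remark}\label{compare}
We compare $X^s_T$ with the space used in \cite{LR}, which we call $Z^s_T$. This comparison plays no part in the proof above. With $\Delta_j$, $j\ge0$, the Littlewood--Paley projections and $\eps>0$ small, the norm of $Z^s_T$ is equivalent to the $\ell^2_j$ norm of
\[
2^{sj}\Big(\|\Delta_ju\|_{L^\infty_TL^2_{x,y}}+2^{j}\|\Delta_ju\|_{L^\infty_xL^2_{y,T}}
+2^{-(1+\eps)j}\|\Delta_ju\|_{L^2_xL^\infty_{y,T}}+\|\Delta_ju\|_{L^4_{x,y,T}}\Big).
\]
Recall the standard equivalence of Besov norms, $\|f\|_{s;E}\sim\|2^{sj}\|\Delta_jf\|_E\|_{\ell^2_j}$. By H\"older's inequality, the first and fourth terms control $\|u\|_{s;L^3_{x,y,T}}$. The first and third give
\[
\|\Delta_ju\|_{L^2_xL^8_{y,T}}\lesssim2^{(\frac34(1+\eps)-s)j}\|u\|_{Z^s_T},
\]
which is summable for small $\eps$. Thus $Z^s_T\subset X^s_T$, and our uniqueness statement implies the one in \cite{LR}.

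In the other direction, the linear estimates collected in \cite[Section 2.2]{LR} say that $\|U(t)\phi\|_{Z^s_T}\lesssim\|\phi\|_{H^s}$ and $\|\D f\|_{Z^s_T}\lesssim\|f\|_{Y^s_T}$. We have shown that $u_0\mapsto u^{7/3}$ is Lipschitz with values in $Y^s_T$. So our solution is also bounded, and Lipschitz in $u_0$, in the norm of $Z^s_T$.
\end{remark}

\section{The Cauchy problem for \eqref{ivp}: the energy space}

For data in $H^1$, \cite[Theorem 1.2 and Corollary 1.3]{LR} provide a solution in $C([0,T]\colon H^1)$, with continuous dependence in a weaker norm. The argument above gives Lipschitz dependence in $H^1$ itself. For $s=1$, replace \eqref{diff} by
\[
\|f\|_{1;E}^2=\|f\|_E^2+\sum_{i=1}^3\|\partial_{z_i}f\|_E^2,
\]
and define $X^1_T$ and $Y^1_T$ by \eqref{X}.

\begin{theorem}
Theorem \ref{main} also holds for $s=1$.
\end{theorem}

\begin{proof}
Section 2 is unchanged, with $\partial_{z_i}$ in place of $\delta_h$. In Lemma \ref{nonlin}, $u(t)$ and $v(t)$ belong to $W^{1,3}(\R^3)$ for almost every $t$. With $w=u-v$ and $M=|u|+|v|$, the chain rule gives
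\[
|\nabla(u^{7/3}-v^{7/3})|=\tfrac73\big||u|^{4/3}\nabla w+(|u|^{4/3}-|v|^{4/3})\nabla v\big|
\lesssim|\nabla w|\,M^{4/3}+|\nabla v|\,|w|\,M^{1/3}.
\]
The lemma again follows from \eqref{holder}, and the contraction argument is the same.
\end{proof}

\end{document}
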